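\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\reg}{\text{-reg}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\diam}{diam}

\title[Strong extension theorem for measure-preserving homeomorphisms]{Strong extension theorem for measure-preserving homeomorphisms of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S05; Secondary 57N35, 58C35, 54C65}
\keywords{Measure-preserving homeomorphism, extension theorem, principal bundle, $C$-space, horned sphere}

\begin{document}

\begin{abstract}
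The weak extension theorem for measure-preserving homeomorphisms extends an embedding, continuously in the embedding, after its domain has been made smaller. We prove that, for a compact $n$-submanifold of an $n$-manifold, this loss of domain can be avoided if and only if $n\le 3$. In every dimension it can be avoided for families parametrized by a $C$-space. Thus the restriction map is always a Serre fibration, and it is a principal bundle exactly when $n\le 3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuous extension of measure-preserving embeddings to measure-preserving homeomorphisms. Suppose $M$ is a connected $n$-manifold, $n\ge2$, which may be noncompact and may have boundary, and $\mu$ is a good Radon measure on $M$ with $\mu(\partial M)=0$. We write $\HH(M)\supset\HH(M;\mu\reg)\supset\HH(M;\mu)$ for the groups of all, of $\mu$-biregular and of $\mu$-preserving homeomorphisms. For a subgroup $\Gamma$ of $\HH(M)$ and $X\subset M$, put $\E^\Gamma(X,M)=\{h|_X\mid h\in\Gamma\}$, and let $i_X$ be the inclusion. All these spaces carry the compact-open topology.

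Suppose $U$ is a neighborhood of a compact set $C$. The weak extension theorem for $\Gamma$ assigns continuously to each $f\in\E^\Gamma(U,M)$ near $i_U$ a path $s_t(f)$ in $\Gamma$ with $s_0(f)=id$ and $s_1(f)|_C=f|_C$. For $\HH(M)$ it is due to \v Cernavski\u\i\ and Edwards--Kirby \cite{Ce,EK}. A.~Fathi \cite{Fa} proved it for $\HH(M;\mu\reg)$, and for $\HH(M;\mu)$ when $M$ is compact. T.~Yagasaki \cite[Theorems 1.1, 1.2]{Ya} proved it for $\HH(M;\mu)$ in general, and gave a compactly supported version for the kernel of the end charge homomorphism $c^\mu$ of Alpern and Prasad \cite{AP}.

In these theorems $f$ must be known on $U$ and is recovered only on $C$. The natural strong form takes $U=C=N$, a compact $n$-submanifold, and makes the restriction map a bundle. Without measures, the strong form holds for $n=2$ by conformal mapping \cite{Ya0}. For $n\ne4$, P.~Wright \cite{Wr} showed that families of locally flat separating hypersurfaces are locally covered by families of homeomorphisms when the parameter space is locally compact and finite-dimensional. For the biregular group, \cite[Corollary 4.1]{Ya} gives a fibration up to homotopy equivalence. We determine when the strong form is true.

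In the following theorems $N$ is a compact $n$-submanifold of $M$ whose frontier $\partial_+N$ is nonempty and $\mu$-null.

\begin{theorem}\label{main}
Suppose $\Gamma$ is $\HH(M;\mu)$, $\HH(M;\mu\reg)$ or $\HH(M)$, and $\pi:\Gamma\to\E^\Gamma(N,M)$ is the restriction map. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $n\le3$.
\item[(b)] There are a neighborhood $\U$ of $i_N$ in $\E^\Gamma(N,M)$ and a homotopy $s:\U\times[0,1]\to\Gamma$ with $s_0(f)=id$, $s_1(f)|_N=f$ and $s_t(i_N)=id$.
\item[(c)] $\pi$ is a principal bundle with group $\{h\in\Gamma\mid h|_N=i_N\}$.
\item[(d)] $\pi$ is a Hurewicz fibration.
\end{itemize}
\end{theorem}

The positive part has a version in all dimensions, with control of supports. It involves $C$-spaces (Section 2), which include all finite-dimensional and all countable-dimensional metrizable spaces.

\begin{theorem}\label{ext}
Suppose that either
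\begin{itemize}
\item[(A)] $\Gamma=\Gamma'=\HH(M;\mu)$, or
\item[(B)] $\Gamma=\ker c^\mu$, $V$ is an open neighborhood of $N$ meeting each component of $M-N$ in a connected set, and $\Gamma'$ consists of the elements of $\HH(M;\mu)$ with compact support in $V$.
\end{itemize}
Then $i_N$ has a neighborhood $\U$ in $\E^\Gamma(N,M)$ with the following property. Let $P$ be a metrizable space such that
\[ n\le3\quad\text{or}\quad P\text{ is a $C$-space}.\tag{$*$} \]
For every map $P\to\U$, $p\mapsto f_p$, there is a homotopy $s:P\times[0,1]\to\Gamma'$ such that
\begin{itemize}
\item[(1)] $s_0(p)=id$ and $s_1(p)|_N=f_p$;
\item[(2)] if $\partial_+N\cap\partial M=\emptyset$ and $f_p=id$ on $N\cap\partial M$, then $s_t(p)=id$ on $\partial M$;
\item[(3)] if a point $p_0$ with $f_{p_0}=i_N$ is prescribed, then $s_t(p_0)=id$.
\end{itemize}
\end{theorem}

In particular $\pi$ is a Serre fibration for every $n$ (Corollary \ref{serre}). The frontier of $N$ is allowed to meet $\partial M$, but in that case we do not prove the boundary clause (2).

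For $n\ge4$ the hypothesis on $P$ cannot be dropped, even if the extensions are allowed to distort the measure.

\begin{theorem}\label{counter}
Suppose $n\ge4$ and $Y$ is the product of countably infinitely many copies of $S^{n-3}$. There is a map $\varphi:Y\to\E^{\HH(M;\mu)}(N,M)$, homotopic to the constant map $i_N$, such that no map $g:Y\to\HH(M)$ satisfies $g_y|_N=\varphi_y$ for all $y$.
\end{theorem}

To prove Theorem \ref{ext} we construct outer collars of $f_p(N)$ continuously in $p$, by engulfing and Bing's shrinking method \cite{Bi}. For $C$-spaces the local choices are assembled in the manner of Uspenskij \cite{Us}. For $n=3$, the theorem of Hatcher and Ivanov \cite{Ha1,Iv} reduces the problem to the $2$-skeleton of a nerve. Asphericity plays a similar role in the work of Kozlowski and Walsh \cite{KW}. The correction of the measure follows \cite{Fa,Ya}. The family in Theorem \ref{counter} is modeled on Alexander's horned sphere \cite{Al}, with one parameter in $S^{n-3}$ for each clasp. Using long cup products in a product of spheres as an obstruction is an idea found in Dixmier and Douady \cite{DD}.

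Section 2 fixes notation and states the results that we quote. Section 3 develops engulfing with parameters. Sections 4 and 5 give the extension theorems for biregular and for measure-preserving homeomorphisms. Section 6 contains the counterexample and the proof of Theorem \ref{main}.

\section{Fundamental facts on measures and embeddings}

\subsection{Conventions}
Manifolds are separable and metrizable, and maps are continuous. Unless stated otherwise, $\Int$ and $\Fr$ denote interior and frontier in the ambient space. An $n$-submanifold $X$ is a closed subset which is an $n$-manifold and whose frontier $\partial_+X$ is locally flat and transverse to $\partial M$. Put $\partial_-X=X\cap\partial M$. We write $\HH_A(X)$ for the group of homeomorphisms of $X$ fixing $A$ pointwise.

A Radon measure is \emph{good} if it has no atoms and has full support. An embedding $f$ is \emph{biregular} if $\mu(f(B))=0$ is equivalent to $\mu(B)=0$ for Borel sets $B$. Put $h^*\mu=(h^{-1})_*\mu$. The group $\ker c^\mu$ consists of the $h\in\HH(M;\mu)$ which fix the ends of $M$ and satisfy $\mu(h(O)-O)=\mu(O-h(O))$ for every Borel set $O$ with compact frontier.

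Let $G=\HH(M;\mu\reg)$, and let $G(K)$ be the subgroup of elements equal to the identity off $K$. For $V$ open, $G_c(V)$ is the union of the $G(K)$ with $K\subset V$ compact. A \emph{compact family} in $G_c(V)$ is a map from a compact space into one such $G(K)$. Fix a metric $d$ on $M$ with compact closed balls. For $n\le3$ we give $M$ a smooth structure and take $d$ Riemannian.

A metrizable space $P$ is a \emph{$C$-space} if for any open covers $\U_0,\U_1,\dots$ there are collections $\mathcal V_i$ of pairwise disjoint open sets such that $\mathcal V_i$ refines $\U_i$ and $\bigcup_i\mathcal V_i$ covers $P$. Closed subspaces inherit this property.

A \emph{gauge} is a map $P\to(0,\infty)$. Suppose a condition on $(p,\delta)$ holds for all sufficiently small $\delta>0$, locally uniformly in $p$. By a partition of unity, it then holds with $\delta=\delta(p)$ for some gauge $\delta$. This is how gauges will be chosen. A family $(A_p)_{p\in P}$ of subsets of $M$ is \emph{closed} (\emph{open}) if $\{(p,x)\mid x\in A_p\}$ is closed (open) in $P\times M$.

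\subsection{Selection and weak extension theorems}
In the next two theorems $X$ is a connected $n$-manifold and $\nu_0$ is a good Radon measure on $X$ vanishing on $\partial X$.

\begin{theorem}[\cite{OU}]\label{OU}
If $X$ is compact and $\nu$ is another such measure with $\nu(X)=\nu_0(X)$, then $h_*\nu_0=\nu$ for some $h\in\HH_{\partial X}(X)$.
\end{theorem}

For a compact set $K\subset X$, let $\mathcal M_K$ be the space of Radon measures which agree with $\nu_0$ off $K$ and have the same null sets and total mass as $\nu_0$. It carries the weak topology, which on this space equals Berlanga's finite-ends weak topology.

\begin{theorem}[{\cite[Theorem 3.3]{Fa}, \cite[Theorem 4.1]{Be}}]\label{select}
There is a map $\eta_X:\mathcal M_K\to\HH_{\partial X}(X)$ with $\eta_X(\nu)_*\nu_0=\nu$ and $\eta_X(\nu_0)=id$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.2]{Fa}, \cite[Theorem 4.2]{Ya}}]\label{weak}
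Suppose $C\subset\Int K$ and $K\subset U\subset M$, where $C,K$ are compact and $U$ is Borel. Suppose $D,E$ are closed and $D\subset\Int E$. Consider the biregular embeddings $f:U\to M$ which fix $E\cap U$ and satisfy $f^{-1}(\partial M)=U\cap\partial M$. On a neighborhood of $i_U$ in this space there is a homotopy $e_t(f)\in G(K)$ such that
\[ e_0(f)=id,\qquad e_1(f)|_C=f|_C,\qquad e_t(f)|_D=i_D,\qquad e_t(i_U)=id. \]
If $f=id$ on $U\cap\partial M$, then $e_t(f)=id$ on $\partial M$.
\end{theorem}

\subsection{Collars}
Put $S=\partial_+N$. By \cite[Lemma 3.2]{Ya}, after rescaling, $S$ has an arbitrarily thin bicollar $S\times[-3,3]$, meeting $N$ in $S\times[-3,0]$, on which $\mu$ is the product of a measure on $S$ and Lebesgue measure. For a function $\phi:S\to[-2,2]$, possibly constant, let
\[ N_\phi=(N-S\times[-3,0])\cup\{(x,t)\mid -3\le t\le\phi(x)\}. \]
A \emph{slide} is a homeomorphism supported in the bicollar which maps each arc $\{x\}\times[-3,3]$ piecewise linearly onto itself. Slides belong to $G$ by Fubini's theorem.

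Suppose $f:P\to\E^G(N,M)$ is a map. For each $p$ choose an extension $\tilde f_p\in G$ of $f_p$, with no continuity required. The family $f_p(N)$ is closed, and the family $f_p(N-S)$ is open. The latter holds because, on any given compact subset of $N-S$ and for $p'$ near $p$, the embedding $f_{p'}$ agrees with the continuously varying homeomorphism $\tilde f_p\,e_1(\tilde f_p^{-1}f_{p'})$. Consequently, for any map $c:P\to G(N)$, the homeomorphisms $f_pc_pf_p^{-1}$, extended by the identity, form a map $P\to G$.

\section{Engulfing with parameters}

Fix a compact set $L\subset M$, and let $L^a$ be its open $a$-neighborhood. Choose $0<a<\diam M$. For $n\le3$ we take $a$ so small that, for $0<r\le a$, every subset of $L^a$ of diameter at most $r$ lies in an open set of diameter at most $3r$ diffeomorphic to $\R^n$ or $\R^n_+$. We call these open sets charts.

A closed set is \emph{$b$-large} if each of its nonempty relatively clopen subsets has diameter at least $b$. The closure of any union of $b$-large sets is $b$-large. A homeomorphism which moves points by at most $r$ takes $b$-large sets to $(b-2r)$-large sets.

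\subsection{Vanishing of homotopy groups for $n\le3$}
In this subsection $n\le3$. A \emph{block} is a compact connected smooth $n$-submanifold which lies in a chart and has connected frontier. Corners are allowed where the frontier meets $\partial M$.

\begin{lemma}\label{fill}
Suppose $K\subset L^a$ is a compact smooth $n$-submanifold whose components have diameter at most $r<a/6$. Then $K$ lies in a finite disjoint union $\widehat K$ of blocks of diameter at most $3r$ with $\Fr\widehat K\subset\Fr K$. The set $M-\Int\widehat K$ is connected.
\end{lemma}

\begin{proof}
Put each component of $K$ in a chart of diameter at most $3r$. Each component of its frontier cuts off a block in this chart. One of these blocks contains the given component of $K$, since otherwise its union with the blocks would be clopen in $M$.

Two of the blocks so obtained have disjoint connected frontiers, so they are nested, are disjoint, or cover $M$. The last case is excluded by $6r<\diam M$. Let $\widehat K$ be the union of the maximal blocks. Removing the interiors of disjoint submanifolds with connected frontiers does not disconnect $M$.
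\end{proof}

\begin{lemma}\label{block}
If $X$ is a block with $\mu(\partial_+X)=0$, then $\pi_kG(X)=0$ for $k\ge1$.
\end{lemma}

\begin{proof}
(1) We have $\pi_k\HH_{\partial X}(X)=0$ for $k\ge1$. For $n=2$, $X$ is a disk and the Alexander trick applies. For $n=3$, the complement of $X$ in $\R^3$ is connected, so $X$ is irreducible. It is also orientable with nonempty boundary. Hence the diffeomorphism group of $X$ relative to $\partial X$ has trivial homotopy groups in positive degrees (\cite{Ha1,Iv}; see \cite[Theorem 2]{Ha3}). This group is weakly equivalent to $\HH_{\partial X}(X)$ by \cite{Cf,Ha2}.

If $\partial_-X\neq\emptyset$, consider the restriction homomorphism from $\HH_{\partial_+X}(X)$ to the group of homeomorphisms of $\partial_-X$ fixing its boundary. The kernel is $\HH_{\partial X}(X)$. A collar and local contractibility of the target give a local section. The components of $\partial_-X$ are arcs or compact planar surfaces, so the target has trivial homotopy groups in positive degrees \cite{Hm}. Thus in all cases $\pi_k\HH_{\partial_+X}(X)=0$ for $k\ge1$.

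(2) The subgroup $G(X)$ is dense in $\HH_{\partial_+X}(X)$. Given $h$, choose a dyadic grid in the chart whose hyperplanes are null for $\mu+h^*\mu$. Write $X-\partial X$ as a union of small dyadic cubes with disjoint interiors. On each cube Theorem \ref{OU} carries $\mu$ to a constant multiple of $h^*\mu$, fixing the boundary. These maps form a homeomorphism $h'$ close to the identity, and $hh'$ is biregular.

The group $G(X)$ is also locally contractible \cite[proof of Lemma 6.6]{Ya}. Given a sphere in $G(X)$, fill it by a disk in $\HH_{\partial_+X}(X)$ and triangulate the disk finely. Move the images of the interior vertices slightly into $G(X)$. Local contractibility, which is uniform under translation, then gives an extension into $G(X)$ over the successive skeleta.
\end{proof}

\begin{lemma}\label{asph}
Suppose $V\subset L^a$ is open, its components have diameter at most $3a/20$, and $M-V$ is $a/2$-large. Suppose $A$ is compact, $B$ is closed, and both are $a$-large. For $k\ge2$, every compact family $h:S^k\to G_c(V)$ with $h_z(A)\cap B=\emptyset$ extends to a compact family on $D^{k+1}$ with the same property.
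\end{lemma}

\begin{proof}
(1) Let $\Omega\subset V$ be open, with $M-\Omega$ being $a/2$-large. We claim that any compact family $(I^j,\partial I^j)\to(G_c(\Omega),id)$, $j\ge1$, contracts relative to $\partial I^j$ through a compact family. Enclose its support in a compact smooth $n$-submanifold $K\subset\Omega$ with null frontier. Each block of $\widehat K$ has frontier in $\Omega$ and diameter less than $a/2$. Its intersection with $M-\Omega$ is clopen in $M-\Omega$, and hence empty. So $\widehat K\subset\Omega$, and Lemma \ref{block} applies.

(2) Elements of $G_c(V)$ preserve the components of $V$. Replacing $h_z$ by $h_zh_{z_0}^{-1}$ and $A$ by $h_{z_0}(A)$, we may assume that $h:(I^k,\partial I^k)\to(G_c(V),id)$ and that $A$ is $a/2$-large. Then (1) applies to $V-A$, $V-B$ and $V-(A\cup B)$.

Choose a compact neighborhood $A^+$ of $A$ such that $C=\bigcup_zh_z(A^+)$ misses $B$. Let $h$ be supported in the compact set $K\subset V$. Apply Theorem \ref{weak} with $U=M$, $E=M-\Int K$, and $D$ the complement of a relatively compact open neighborhood of $K$ in $V$. For $g\in G(K)$ near $id$, we obtain $e_1(g)$ which equals $g$ on $C$ and is supported in a fixed compact subset of $V-B$.

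Write $z=(x,t)\in I^{k-1}\times I$, take a fine partition $(t_i)$ of $I$, and define
\[ u_{x,0}=id,\qquad u_{x,t}=e_1(h_{x,t}h_{x,t_i}^{-1})\,u_{x,t_i}\quad(t_i\le t\le t_{i+1}). \]
This is a compact family in $G_c(V-B)$. It agrees with $h$ on $A^+$ and is the identity for $x\in\partial I^{k-1}$. The family $u_{x,1}$ is a compact family in $G_c(V-(A\cup B))$. As $k-1\ge1$, (1) gives a homotopy $w_{x,t}$ in that group from $id$ to $u_{x,1}$, relative to $\partial I^{k-1}$. Replace $u$ by $uw^{-1}$. Then $u=id$ on $\partial I^k$, and $v=u^{-1}h$ is a compact family in $G_c(V-A)$, also trivial on $\partial I^k$.

By (1), $u$ and $v$ contract in $G_c(V-B)$ and $G_c(V-A)$ respectively. The product of these contractions contracts $h=uv$ and keeps the image of $A$ off $B$.
\end{proof}

\subsection{The engulfing step}

\begin{proposition}\label{engulf}
Assume $(*)$, and let $\e\le a/20$ be a gauge. Suppose $A'_p\subset A_p\subset L$ and $B_p$ are closed families, and $V_p\subset L$ is an open family, such that for each $p$:
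\begin{itemize}
\item[(i)] $A'_p\cap B_p=\emptyset$, and $A_p$ and $B_p$ are $a$-large;
\item[(ii)] $\overline{V_p}$ is a finite disjoint union of compact sets of diameter less than $\e(p)$;
\item[(iii)] there is a compact family $r^p:[0,1]\to G_c(V_p)$ with
\[ r^p_0=id,\quad r^p_t(A_p)\subset A_p,\quad r^p_t(A'_p)\subset A'_p,\quad r^p_1(A_p)\subset A'_p. \]
\end{itemize}
Then there is a map $h:P\to G$ such that $h_p(A_p)\cap B_p=\emptyset$, $d(h_p,id)\le3\e(p)$, and $h_p$ is supported within distance $4\e(p)$ of $V_p$.
\end{proposition}

\begin{proof}
(1) For nonempty $W\subset P$, let $A_W$, $A'_W$, $B_W$ be the closures of the unions of the corresponding sets over $p\in W$. Let $V_W=\Int\bigcap_{p\in W}V_p$. A sequence $(r^0,\dots,r^j)$ of paths starting at $id$ is \emph{admissible over $W$} if each path is a compact family in $G_c(V_W)$ and every product $g=r^0_{t_0}\cdots r^j_{t_j}$ satisfies
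\[ g(A'_W)\cap B_W=\emptyset,\qquad\text{and}\qquad g(A_W)\cap B_W=\emptyset\ \text{ if }\max_it_i=1. \]
Admissibility passes to subsets of $W$. By compactness it passes from $\{p\}$ to some neighborhood of $p$. If a sequence is empty or admissible over $\{p\}$, then appending $r^p$ on the right gives a sequence admissible over $\{p\}$, by (i) and (iii).

We construct locally finite open covers $\U_0,\U_1,\dots$ of $P$, and a path $r^U$ for each member $U$ of each cover, with the following property:
\begin{quote}
if $i_0<\dots<i_j$ and $U_l\in\U_{i_l}$, then $(r^{U_0},\dots,r^{U_j})$ is admissible over $\bigcap_l\overline{U_l}$ whenever this set is nonempty.
\end{quote}
Suppose the covers of index less than $i$ are given. Each $p$ lies in the closures of only finitely many of their members. Choose a neighborhood $O_p$ missing the closures of all other members. Shrink it so that the finitely many sequences associated with $p$, including the empty one, become admissible over $O_p$ when $r^p$ is appended. Take a locally finite open cover $\U_i$ such that each $\overline U$ lies in some $O_p$, and put $r^U=r^p$ for such a $p$.

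(2) Suppose $P$ is a $C$-space. Take disjoint collections $\mathcal V_i$ refining $\U_i$ which together cover $P$. Assign to each member of $\mathcal V_i$ a member of $\U_i$ containing it. This defines a locally constant $U_i(p)\in\U_i$ for $p\in\bigcup\mathcal V_i$. Choose maps $t_i:P\to[0,1]$ with $\max_it_i=1$ whose supports are locally finite and lie in $\bigcup\mathcal V_i$. Put
\[ h_p=r^{U_0(p)}_{t_0(p)}\,r^{U_1(p)}_{t_1(p)}\cdots, \]
omitting the factors with $t_i(p)=0$. Then $h$ is continuous, $h_p\in G_c(V_p)$ and $h_p(A_p)\cap B_p=\emptyset$. The estimates follow from (ii).

(3) Suppose $n\le3$. For each $p$ choose a compact smooth $n$-submanifold $K_p\supset\overline{V_p}$, within $\e(p)$ of $V_p$, whose components have diameter less than $\e(p)$. By Lemma \ref{fill}, $M-\Int\widehat K_p$ is connected. Its diameter is at least $a-6\e(p)$, so it is $a/2$-large.

Take a locally finite open cover refining $\U_0,\U_1,\U_2$, and let $\mathcal N$ be its nerve. For a simplex $\sigma$, let $W_\sigma\subset P$ be the intersection of its vertices, and put
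\[ \Omega_\sigma=\Int\bigcap_{p\in W_\sigma}\Int\widehat K_p,\qquad
\mathcal G_\sigma=\{g\in G_c(\Omega_\sigma)\mid g(A_{W_\sigma})\cap B_{W_\sigma}=\emptyset\}. \]
These sets increase with $\sigma$. Since largeness passes to closures of unions, $(\Omega_\sigma,A_{W_\sigma},B_{W_\sigma})$ satisfies the hypotheses of Lemma \ref{asph}.

We define $\Phi:|\mathcal N|\to G$ so that its restriction to each $\sigma$ is a compact family in $\mathcal G_\sigma$. For $\dim\sigma\le2$ choose $U(\sigma)\in\U_{\dim\sigma}$ containing $W_\sigma$. A point of the $2$-skeleton has the form $\sum_it_ib(\sigma_i)$, where $\sigma_0<\dots<\sigma_j$ and $b$ denotes the barycenter. Send it to
\[ r^{U(\sigma_0)}_{t_0/t}\cdots r^{U(\sigma_j)}_{t_j/t},\qquad t=\max_it_i. \]
By (1) this has the required property. Lemma \ref{asph} extends $\Phi$ over all higher skeleta.

Let $\kappa:P\to|\mathcal N|$ be given by a partition of unity, and put $h=\Phi\kappa$. If $\sigma$ is the carrier of $\kappa(p)$, then $p\in W_\sigma$. Hence $h_p(A_p)\cap B_p=\emptyset$ and $h_p\in G(\widehat K_p)$, which gives the estimates.
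\end{proof}

\section{Extension theorem for biregular homeomorphisms}

Suppose $L$ is a compact neighborhood of $N$, and take the bicollar of $S$ inside $L$. Choose $a$ as in Section 3, so small that all components of $S$ and of $N_{-1}$ have diameter greater than $2a$. Let $\U$ be a neighborhood of $i_N$ in $\E^G(N,M)$ such that, for $f\in\U$,
\begin{itemize}
\item $f(N)\subset\Int L$, and the images of those components have diameter greater than $2a$;
\item the path $e_t(f)$ of Theorem \ref{weak} is defined for $U=K=N$, $C=N_{-1}$, $D=E=\emptyset$.
\end{itemize}
Throughout this section $P$ satisfies $(*)$ and $f:P\to\U$ is a map.

\begin{lemma}\label{push}
For each gauge $\e$ there is a map $h:P\to G$ such that $h_pf_p(N)\subset f_p(N-S)$, $d(h_p,id)<\e(p)$, and $h_p$ is supported in the $\e(p)$-neighborhood of $f_p(S)$.
\end{lemma}

\begin{proof}
Put $\e'=\min(\e,a)/(20n)$. Choose a gauge $\tau\le1/2$ such that
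\[ \diam f_p(Z\times[-\tau(p),0])<\e'(p)\quad\text{whenever }Z\subset S,\ \diam Z\le2\tau(p). \]
Since $\dim S=n-1$, for each $m\ge1$ there is a partition of unity $\psi_{m,1},\dots,\psi_{m,n}$ on $S$ such that each support $Z_{m,j}$ is a finite disjoint union of compact sets of diameter less than $1/m$. The functions $\chi_m=\max(0,1-|m-1/\tau|)$ form a partition of unity on $P$. On $P_m=\{\chi_m>0\}$ we have $1/m<2\tau$, and the open sets $P_m$ with $m$ of a fixed parity are disjoint. List the functions
\[ \sum_{m\text{ even}}\chi_m(p)\psi_{m,j}(x),\qquad\sum_{m\text{ odd}}\chi_m(p)\psi_{m,j}(x)\qquad(1\le j\le n) \]
as $\psi_1,\dots,\psi_{2n}$. Let $A^i_p=f_p(N_\phi)$, where $\phi(x)=\tau(p)\big(\sum_{l\le i}\psi_l(p,x)-1\big)$. These are closed families of $a$-large sets, increasing from $A_p^0=f_p(N_{-\tau(p)})$ to $A_p^{2n}=f_p(N)$. The closed family $B^0_p=M-f_p(N-S)$ misses $A^0_p$. It is $2a$-large, since each of its components contains a component of $f_p(S)$.

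We construct maps $h^i:P\to G$, moving points by at most $3\e'$, such that $B^i_p=(h^1_p\cdots h^i_p)^{-1}(B^0_p)$ misses $A^i_p$. All $B^i_p$ are then $a$-large. Suppose $h^1,\dots,h^{i-1}$ are given, and let $\psi_i$ correspond to the index $j$ and a given parity. For $m$ of that parity and $p\in P_m$, let $V_p$ be the open $\delta_m(p)$-neighborhood of $f_p(Z_{m,j}\times[-\tau(p),0])$. Here $\delta_m\le\e'$ is a gauge on $P_m$, so small that $V_p\subset L$ and condition (ii) of Proposition \ref{engulf} holds with $\e'$. For the remaining $p$ we have $A^i_p=A^{i-1}_p$, and we put $V_p=\emptyset$ and $r^p_t=id$.

For $p\in P_m$ take a path of slides $\lambda_t$, starting at $id$, which never increase the collar coordinate, are supported very near $Z_{m,j}\times[-\tau(p),0]$, and satisfy $\lambda_1(x,0)=(x,-\tau(p))$ for $x\in Z_{m,j}$. Then $r^p_t=\tilde f_p\lambda_t\tilde f_p^{-1}$ satisfies condition (iii) for $A^{i-1}_p\subset A^i_p$. Proposition \ref{engulf}, applied with $B^{i-1}_p$, gives $h^i$. It is supported within $6\e'(p)$ of $f_p(S)$. Finally put $h=h^1\cdots h^{2n}$.
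\end{proof}

\begin{lemma}\label{collar}
There is a map $F:P\to\E^G(N_1,M)$ with $F_p|_N=f_p$ and $F_p(N_1)\subset L$.
\end{lemma}

\begin{proof}
Consider the closed families $W_p=M-f_p(N-S)$ and $W_p^+=W_p\cup f_p(S\times[-1,0])$. Let $q_p:W_p^+\to W_p$ be the retraction collapsing each arc $I_{p,x}=f_p(\{x\}\times[-1,0])$ to $f_p(x,0)$. It is jointly continuous.

(1) For each gauge $\delta<1$ there is a map $k:P\to G(L)$ such that
\begin{itemize}
\item[(i)] $k_p=id$ on $f_p(N_{-1})$ and off the $\delta(p)$-neighborhood of $f_p(N)$;
\item[(ii)] $d(q_pk_p,q_p)<\delta(p)$ on $W_p^+$;
\item[(iii)] $k_pf_p(N)\subset f_p(N_{-1+\delta(p)})$.
\end{itemize}
Indeed, for a small gauge $\e$, the map $h$ of Lemma \ref{push} takes values in $G(L)$ and satisfies (i) and (ii). Choose a gauge $\tau<1$ with $h_pf_p(N)\subset f_p(N_{-\tau(p)})$. Let $c_p$ be the slide supported in $S\times[-1,0]$ which sends the level $-\tau(p)$ to $-1+\delta(p)$ and is affine on the two complementary intervals. Then $k_p=(f_pc_pf_p^{-1})h_p$ has all three properties.

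(2) Apply (1) successively, with gauges $\delta_j\le2^{-j}$, to get $k^j$. Put $H^j=k^1\cdots k^j$. We can choose the $\delta_j$ so that
\[ \diam H^j_p(I_{p,x})<2^{-j}\quad(j\ge1),\qquad d(H^j_p,H^{j-1}_p)<2^{1-j}\quad(j\ge2). \]
For the first inequality, (ii) and (iii) place $k^j_p(I_{p,x})$ as near $f_p(x,-1)$ as we wish. For the second, $H_p^{j-1}$ maps each fiber of $q_p$ to a set of diameter less than $2^{1-j}$. By compactness the same bound holds for pairs of points of $W_p^+\cap L$ with sufficiently close $q_p$-images, so (ii) applies. Both arguments are locally uniform in $p$.

The maps $H_p^j$ converge uniformly, also in $p$, to a map $H_p$. It sends $W_p^+$ onto itself and $I_{p,x}$ to the point $f_p(x,-1)$, so $H_p(W_p)=W_p^+$. By (ii), the maps $q_p(H^j_p)^{-1}$ converge uniformly on $W_p^+$ to a map $\Phi_p$, and $\Phi_pH_p=q_p$. Hence $H_p$ is injective on $W_p$. As it is the identity off $L$, it restricts to a homeomorphism $W_p\to W_p^+$. By (i), near each point of $M-f_p(N)$ it equals some $H^j_p$, so it is biregular there.

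(3) Take a slide $\lambda$ with $\lambda(x,t)=(x,t-1)$ for $0\le t\le1$. Let $\Theta_p$ be $H_p$ on $W_p$ and $f_p\lambda f_p^{-1}$ on $f_p(N)$. The definitions agree on $f_p(S)$ and give a map $\Theta:P\to G(L)$. Put $F_p=\Theta_p^{-1}f_p\lambda|_{N_1}$.
\end{proof}

\begin{theorem}\label{bireg}
There is a homotopy $\sigma:P\times[0,1]\to G(L)$ satisfying conditions {\rm(1)--(3)} of Theorem \ref{ext}.
\end{theorem}

\begin{proof}
Take a path of slides $\lambda_t$ supported in $S\times[-2,1]$, with $\lambda_0=id$ and $\lambda_1(N)=N_{-1}$. Put
\[ \sigma_t(p)=(F_p\lambda_t^{-1}F_p^{-1})\;e_t(f_p)\;\lambda_t, \]
where the first factor is extended by the identity. It is continuous by Section 2.3, applied to $N_1$. On $N$ we have $\sigma_1(p)=F_p\lambda_1^{-1}F_p^{-1}f_p\lambda_1=f_p$, which proves (1). If $S\cap\partial M=\emptyset$, the outer factors fix $\partial M$, and (2) follows from Theorem \ref{weak}. To obtain (3), replace $\sigma_t(p)$ by $\sigma_t(p)\sigma_t(p_0)^{-1}$.
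\end{proof}

Sections 3 and 4 remain valid for $G=\HH(M)$. One omits the references to measures and step (2) of Lemma \ref{block}, and takes Theorem \ref{weak} from \cite{EK}.

\section{Extension theorem for measure-preserving homeomorphisms}

\begin{proof}[\bf Proof of Theorem \ref{ext}]
In case (A), let $L$ be any compact neighborhood of $N$, and put $X=M$. In case (B), \cite[Lemma 2.2, Remark 3.1]{Ya} gives a compact $n$-submanifold $L\subset V$ with null frontier such that $N\subset\Int L$ and $L\cap O$ is connected for each component $O$ of $M-N$. Then $L$ is connected, and we put $X=L$. In both cases the components of $X-\Int N$ are the finitely many connected $n$-manifolds $E=X\cap\overline O$.

Intersect the neighborhood $\U$ of Section 4 with $\E^\Gamma(N,M)$. Given $f$, take $\sigma$ from Theorem \ref{bireg}. We suppress $p$ from the notation.

(1) We claim that $\mu(\sigma_1(E))=\mu(E)$. Write $f=h|_N$ with $h\in\Gamma$. The homeomorphism $h^{-1}\sigma_1$ fixes $N$, and each component of $M-\Int N$ meets $N$. Therefore $\sigma_1(O)=h(O)$, which proves the claim in case (A). In case (B), $O$ and $\sigma_1(O)$ coincide off $L$, so
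\[ \mu(\sigma_1(O\cap L))-\mu(O\cap L)=\mu(h(O)-O)-\mu(O-h(O))=0. \]

(2) On $X$ consider the measures $\sigma_t^*\mu$ and $\nu_t=(1-t)\mu+t\sigma_1^*\mu$. They depend continuously on $(p,t)$, agree with $\mu$ off $L$, and have the same null sets and total mass as $\mu|_X$. By (1) and $\mu(S)=0$, the same statements hold for $\nu_t|_E$ and $\mu|_E$. Using Theorem \ref{select}, define $\tau_t$ to be $\eta_E(\nu_t|_E)$ on each $E$ and the identity on $N$. Then $(\tau_t)_*\mu=\nu_t$. Hence
\[ s_t=\sigma_t\circ\eta_X(\sigma_t^*\mu)\circ\eta_X(\nu_t)^{-1}\circ\tau_t \]
preserves $\mu$. The last three factors fix $\partial X$, so in case (B) $s_t$ extends to $M$ by the identity. We have $s_0=id$ and $s_1=\sigma_1\tau_1$, so $s_1|_N=f$. Conditions (2) and (3) are inherited from $\sigma$.
\end{proof}

\begin{corollary}\label{serre}
For each group $\Gamma$ of Theorem \ref{main}, the pull-back of $\pi$ by any map $f:P\to\E^\Gamma(N,M)$, with $P$ satisfying $(*)$, is a principal bundle. In particular, $\pi$ is a Serre fibration in every dimension.
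\end{corollary}

\begin{proof}
Given $p$, write $f_p=h|_N$ with $h\in\Gamma$. Apply Theorem \ref{ext} or Theorem \ref{bireg} to $h^{-1}f$ on a small closed neighborhood of $p$. This gives a local lift $g$ of $f$, and $(p',k)\mapsto(p',g_{p'}k)$ is a local trivialization. Taking cubes for $P$ gives the last assertion.
\end{proof}

\section{Families of horned embeddings}

In this section $n\ge4$. We write points of $\R^n$ as $(x_1,x_2,z)$ with $z\in\R^{n-2}$, and identify $\R^2$ with $\{z=0\}$.

\subsection{A flat half-space with horns}
Consider the similarities
\[ \alpha_0(x)=x/10+(6,-6,0),\qquad\alpha_1(x)=x/10+(6,6,0). \]
For a word $w=i_1\cdots i_k$ in $0$ and $1$, of length $|w|=k\ge0$, put $\alpha_w=\alpha_{i_1}\cdots\alpha_{i_k}$. For a set or chain $Z$, write $Z_w=\alpha_w(Z)$. Let
\[ \Pi=[-10,10]^2,\quad R=(-12,12)^2\times\{|z|<12\},\quad Q=[-3,3]\times[-8,8]\times\{|z|\le8\}. \]
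The sets $Q,\overline R_0,\overline R_1$ are disjoint subsets of $R$. Hence the $Q_w$ are pairwise disjoint and miss the Cantor set $\mathcal C=\bigcap_k\bigcup_{|w|=k}\overline R_w$.

Let $T\subset\Pi$ be the union of the rectangles
\[ [-7,-5]\times[1,10],\quad[-7,7]\times[1,3],\quad[5,7]\times[1,5],\quad[5,7]\times[7,10] \]
and their reflections in the $x_1$-axis. Thus $T$ consists of a lower and an upper arch, interrupted by the squares $\Pi_0$ and $\Pi_1$. Put
\[ J^0=\{x_1\ge20\}\cup\big([-10,20]\times\{20\le|x_2|\le30\}\big)\cup\big([-10,10]\times\{10\le|x_2|\le20\}\big) \]
and $J^{k+1}=J^k\cup\bigcup_{|w|=k}T_w$.

The polygonal line $\partial J^k$ meets each $\Pi_w$, $|w|=k$, exactly in its two horizontal sides. To obtain $\partial J^{k+1}$, these sides are replaced by arcs in the rectangles $\alpha_w([-10,10]\times\pm[1,10])$. Parametrize the lines so that only the parameter intervals of these sides are affected, and so that the lengths of these intervals tend to $0$. The parametrizations converge uniformly. For fixed $k$ the rectangles are disjoint, meet $\partial J^k$ only in the corresponding sides, and contain all later images of the corresponding intervals. Hence the limit is a properly embedded line, which contains $\mathcal C$. Let $J$ be its closed side that agrees with $J^k$ off the squares of level $k$. Put
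\[ \rho(u)=\operatorname{dist}(u,\partial J),\qquad X=\{(u,z)\mid u\in J,\ |z|\le\rho(u)\}. \]

\begin{lemma}\label{flat}
The pair $(\R^n,X)$ is homeomorphic to $(\R^n,\R^n_+)$, and $\Fr X$ is Lebesgue null.
\end{lemma}

\begin{proof}
The frontier lies in the null set $\{|z|=\rho(u)\}$. By the Schoenflies theorem we may change coordinates in the plane so that $J=\{x_1\ge0\}$. Over each $u$ with $x_1>0$, change $z$ radially by the map which takes $[0,\rho(u)]$ linearly onto $[0,x_1]$ and is a translation beyond. The displacement is at most $|\rho(u)-x_1|$, so this extends by the identity to a homeomorphism of $\R^n$. It takes $X$ onto $\{x_1\ge|z|\}$, which a shear takes to a half-space.
\end{proof}

Fix a topological closed ball $D\subset\R^n$ with null boundary such that $\overline R\subset\Int D$ and $(D,D\cap X)$ is homeomorphic to the pair of a round ball and a half-ball.

\subsection{The family}
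The set $X\cap Q$ consists of two straight tubes, $\{|x_1|\le3,\ |x_2\pm2|+|z|\le1\}$. We swing the upper tube around the lower one. In the $(x_2,z)$-space take the sphere of radius $4$ about $(-2,0)$. Choose a smooth map $\ell$ from $S^{n-3}\times[-3,3]$ to this sphere such that
\begin{itemize}
\item $\ell=(2,0)$ outside a small disk in $S^{n-3}\times(-2,2)$;
\item $(-6,0)$ is a regular value with exactly one preimage.
\end{itemize}
For $\theta\in S^{n-3}$, define an embedding $j_\theta:X\cap Q\to Q$ as the identity on the lower tube and as the shear
\[ (x_1,v)\longmapsto(x_1,\ v+\ell(\theta,x_1)-(2,0)) \]
on the upper tube. For some $\theta$ it is the inclusion. Since $S^{n-3}$ is connected, smooth isotopy extension shows that each $j_\theta$ extends to a homeomorphism supported in $\Int Q$.

Let $Y=\prod_wS^{n-3}$, the product being over all words. For $y\in Y$, define $f_y:X\to\R^n$ as $\alpha_wj_{y_w}\alpha_w^{-1}$ on each $X\cap Q_w$ and as the identity elsewhere. Since $\diam Q_w\to0$, the map $f_y$ depends continuously on $y$. It preserves Lebesgue measure $m$ and fixes $\mathcal C$.

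\begin{lemma}\label{each}
Each $f_y$ extends to an $m$-preserving homeomorphism supported in $D$.
\end{lemma}

\begin{proof}
The extensions over the sets $Q_w$ combine to a homeomorphism $h$ supported in $R$. On the ball $D-\Int X$ the measure $h^*m$ is good. Since $f_y$ preserves $m$, this measure vanishes on the boundary of the ball and has the same total mass as $m$. Correct $h$ on this ball by Theorem \ref{OU}.
\end{proof}

\subsection{The obstruction}
Let $\Sigma=\{x_2=0,\ x_1^2+|z|^2=400\}$. The sphere $\Sigma_0$ has center $(6,-6,0)$ and radius $2$. It lies in $R-(Q\cup\overline R_0\cup\overline R_1)$. It also misses $X$, because its points over $J$ have $|x_1-6|\le1$, so that $\rho\le1<|z|$. In the same way, for every word $w$ ending in $0$, the sphere $\Sigma_w$ misses $\overline R_w$ and all the sets $f_y(X)$.

\begin{proposition}\label{obstr}
Suppose $w$ ends in $0$ and $B$ is the flat $(n-1)$-disk bounded by $\Sigma_w$. There is no map $\Psi:Y\times B\to\R^n$ such that $\Psi(y,b)=b$ for $b\in\partial B$ and $\Psi(y,b)\notin f_y(X)$ for all $(y,b)$.
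\end{proposition}

\begin{proof}
Suppose $\Psi$ exists. Its image is compact and misses $\mathcal C$. So for some $k>|w|$ it misses every $\overline R_v$ with $|v|=k$. Write $v\ge w$ if $v$ begins with $w$. Freeze all coordinates of $Y$ except those with $v\ge w$ and $|v|<k$, and let $Y'$ be the resulting finite product of spheres. After a small perturbation, $\Psi$ is smooth on $Y'\times B$.

For $v\ge w$ put $O_v=\Psi^{-1}(R_v)\subset Y'\times(B-\partial B)$. Let $u_v$ be a volume form of integral $1$ on the $v$-th sphere.

(1) \emph{Chains.} In the plane consider the upward segment $\gamma=\{0\}\times[-11,11]$ and the rectangles $[-6,6]\times[-11,-2]$ and $[-6,6]\times[2,11]$. Their boundaries consist of $\gamma_0$ and $\gamma_1$, respectively, together with arcs in $\Int X$. Let $\beta^0$ and $\beta^1$ be the images of these arcs under $f_y$. The arc $\beta^0$ is fixed, and $\beta^1$ depends only on $\theta=y_\emptyset$. Each contains one endpoint of $\gamma$.

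Let $\Delta^0$ be the lower rectangle. Let $\Delta^1$ be the upper rectangle plus the track, inside $Q$, of the linear homotopy from the unmoved arc to $\beta^1$. Then
\[ \partial\Delta^i=\gamma_i+\beta^i,\qquad\Delta^i\subset R-\overline R_{1-i}. \]
The arc $\beta^1$ meets $\Delta^0$ only where $\ell=(-6,0)$. Thus the traces of $\beta^1$ and $\Delta^0$ in $S^{n-3}\times R$ meet in exactly one point, transversely and away from their boundaries. Applying $\alpha_v$, with parameter $y_v$, gives chains $\beta^i_v$ and $\Delta^i_v$.

(2) \emph{Dual forms.} Fix an $n$-form of integral $1$ supported in the $\e$-ball about $0\in\R^n$. For a smooth family $c(\theta,s)$, $s\in I^j$, of singular $j$-cubes, pull this form back by $(\theta,x,s)\mapsto x-c(\theta,s)$ and integrate over $s$. Extending linearly, we obtain an $(n-j)$-form $\omega(c)$ on $S^{n-3}\times\R^n$ for each family of $j$-chains. It is a smooth Poincar\'e dual of $c$, is supported within $\e$ of $c$, and satisfies $d\omega(c)=\pm\omega(\partial c)$. If $c$ does not depend on $\theta$, then $\omega(c)$ is a form on $\R^n$.

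Let $\mathcal T^i_v$ be the set of $(y_v,x)$ such that $x$ has distance less than $2\e$ from $\beta^i_v$. Choose one $\e$ for the finitely many words in question, so small that
\begin{itemize}
\item $\omega(\gamma_v)$ is supported in $R_v$, and $\omega(\Delta_v^i)$ is supported in $S^{n-3}\times(R_v-\overline R_{v(1-i)})$;
\item the connected open sets $\mathcal T_v^0,\mathcal T_v^1$ are disjoint and lie in $S^{n-3}\times R_v$;
\item $(y_v,x)\in\mathcal T_v^i$ implies $x\in f_y(X)$;
\item $\int\omega(\Delta_v^0)\wedge\omega(\beta_v^1)$ equals the intersection number $\pm1$ found in (1).
\end{itemize}

On the $(2n-3)$-manifold $S^{n-3}\times R_v$, consider the two compactly supported $(2n-4)$-forms $\omega(\Delta^0_v)\wedge\omega(\Delta^1_v)$ and $u_v\wedge\omega(\gamma_v)$. The differential of each is supported in $\mathcal T^0_v\cup\mathcal T^1_v$ and has integral $\pm1$ over $\mathcal T^1_v$. Let $\phi$ be their sum or difference, chosen so that $\int_{\mathcal T_v^1}d\phi=0$. By Stokes' theorem, also $\int_{\mathcal T_v^0}d\phi=0$. Hence $\phi$ becomes closed after we subtract forms compactly supported in the $\mathcal T^i_v$.

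The map $H_1(\mathcal T^0_v)\to H_1(S^{n-3}\times R_v)$ is onto. By Poincar\'e duality, the same holds for $H_c^{2n-4}$. Therefore
\begin{equation}\label{clasp}
\omega(\Delta^0_v)\wedge\omega(\Delta^1_v)=\pm u_v\wedge\omega(\gamma_v)+d\psi+\phi',
\end{equation}
where $\psi$ has compact support in $S^{n-3}\times R_v$ and $\phi'$ is supported in $\mathcal T^0_v\cup\mathcal T^1_v$.

Pull back by $(y,b)\mapsto(y_v,\Psi(y,b))$, which misses both $\mathcal T^i_v$. Denote the pull-backs of $\omega(\gamma_v)$ and $\omega(\Delta_v^i)$ by $\xi_v$ and $\eta_v^i$. They have compact support in $O_v$, and \eqref{clasp} and the support conditions give
\begin{equation}\label{rel}
d\xi_v=0,\quad d\eta_v^i=\pm\xi_{vi},\quad\eta_v^i|_{O_{v(1-i)}}=0,\quad[\eta_v^0\wedge\eta_v^1]=\pm[u_v\wedge\xi_v]\in H_c^*(O_v).
\end{equation}

(3) \emph{Induction.} Let $U_v$ be the wedge product of the $u_{v'}$ with $v'\ge v$ and $|v'|<k$. We show by downward induction on $|v|$ that
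\[ [U_v\wedge\xi_v]=0\quad\text{in }H_c^*(O_v). \]
For $|v|=k$ the set $O_v$ is empty. Suppose that $U_{vi}\wedge\xi_{vi}=d\zeta_i$, with $\zeta_i$ compactly supported in $O_{vi}$, for $i=0,1$. With suitable signs, the forms $\vartheta_i=U_{vi}\wedge\eta^i_v\pm\zeta_i$ are closed, and they have compact support in $O_v$. By \eqref{rel} and $O_{v0}\cap O_{v1}=\emptyset$, all terms of $\vartheta_0\wedge\vartheta_1$ involving a $\zeta_i$ vanish. Thus
\[ [\vartheta_0\wedge\vartheta_1]=\pm[U_{v0}\wedge U_{v1}\wedge\eta_v^0\wedge\eta_v^1]=\pm[U_v\wedge\xi_v]. \]
On the other hand, $\vartheta_0$ is a closed form on $Y'\times B$ which vanishes on the deformation retract $Y'\times\{b\}$, for $b\in\partial B$. Hence $\vartheta_0=d\chi$ on $Y'\times B$. Then $\vartheta_0\wedge\vartheta_1=d(\chi\wedge\vartheta_1)$, and $\chi\wedge\vartheta_1$ has compact support in $O_v$. This completes the induction.

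(4) It follows that $\int_{Y'\times B}U_w\wedge\xi_w=0$. Write $w=w'0$. Since $\Psi$ misses the support of $\omega(\beta^0_{w'})$, the form $\xi_w$ is the pull-back of the closed form $\omega(\partial\Delta^0_{w'})$ on $\R^n$. Its integral over each $\{y\}\times B$ is therefore the linking number of $\Sigma_w$ and $\partial\Delta^0_{w'}$. This number is $\pm1$, since the flat disk $B$ meets the loop once, transversely. As $U_w$ is a volume form of $Y'$ with integral $\pm1$, we get $\int_{Y'\times B}U_w\wedge\xi_w=\pm1$, a contradiction.
\end{proof}

\subsection{Failure of the extension theorem}

\begin{proof}[\bf Proof of Theorem \ref{counter}]
In the bicollar of $S$ take a ball $Z\times[-b_1,b_2]$ with null boundary, where $Z\subset S-\partial S$ is an $(n-1)$-disk. Choose $b_1/b_2=m(D\cap X)/m(D-X)$. Applying Theorem \ref{OU} to the two halves, we identify this ball with $D$ so that $D\cap N=D\cap X$ and $\mu|_D$ is a constant multiple of $m$. Let $\varphi_y$ be $f_y$ on $D\cap N$ and the identity on the rest of $N$. By Lemma \ref{each}, this defines a map $\varphi:Y\to\E^{\HH(M;\mu)}(N,M)$.

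Theorem \ref{OU} also identifies $(D,D\cap N,\mu)$ with a Euclidean box, cut by a hyperplane and carrying Lebesgue measure. Conjugation by homotheties of ratio $t\in(0,1]$, centered at a point of the cut, deforms $\varphi$ within $\E^{\HH(M;\mu)}(N,M)$. As $t\to0$, this deformation converges uniformly to the constant map $i_N$.

Suppose $g:Y\to\HH(M)$ is a map with $g_y|_N=\varphi_y$. The fixed point $c$ of $\alpha_0$ lies in $\mathcal C\subset S$, so $g_y(c)=c$ for all $y$. Since $Y$ is compact, $c$ has a neighborhood $E$ such that $E-N$ is contractible and $g_y(E)\subset D$ for all $y$. For a sufficiently long word $w=0\cdots0$, compactness also gives $g_y^{-1}(\Sigma_w)\subset E$ for all $y$. These spheres miss $N$. So the map $(y,b)\mapsto g_y^{-1}(b)$ extends from $Y\times\Sigma_w$ to a map $\Psi':Y\times B\to E-N$. Then $\Psi(y,b)=g_y\Psi'(y,b)$ contradicts Proposition \ref{obstr}.
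\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Theorems \ref{ext} and \ref{bireg}, with $P=\U$, give (a)$\Rightarrow$(b). Translates of the local section $s_1$ give (b)$\Rightarrow$(c). A bundle over a metrizable space is a Hurewicz fibration, so (c)$\Rightarrow$(d). If (d) holds, every map homotopic to the constant map $i_N$ lifts to $\Gamma$. By Theorem \ref{counter}, this forces $n\le3$.
\end{proof}

\end{document}
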